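\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bfb}{\mathbf B}
\newcommand{\ch}{\mathbf 1}

\title{Simultaneous tilings of $\R^d$ by finitely many lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which finite families of lattices in $\R^d$ have a common measurable fundamental domain. Lattices of equal covolume have one if and only if the lattices in each commensurability class have a common transversal in their sum, which is a condition on a finite abelian group. This contains the theorem of Han and Wang on two lattices and the theorem of Kolountzakis on lattices with independent duals. As applications, we list all triples of lattices without a common fundamental domain, and we show that any finitely many rotations of $\Z^2$ have a measurable one. We also exhibit three lattices which have common measurable fundamental domains, but no bounded one.
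\end{abstract}

\maketitle

\section{Introduction}

Every full rank lattice $\Lambda\subset\R^d$ tiles $\R^d$ with translates of a parallelepiped, and every measurable set that tiles by $\Lambda$ has measure equal to the covolume of $\Lambda$. Thus several lattices can share a tile only if their covolumes agree. For two lattices nothing more is needed, but for three this is false. We answer the following question, which goes back to the work of Kolountzakis \cite{K97} and of Han and Wang \cite{HW}; see also the surveys \cite{K04,K22}.

\begin{question}\label{q}
For which full rank lattices $\Lambda_1,\dots,\Lambda_n\subset\R^d$ is there a measurable set $E\subset\R^d$ such that
\begin{equation}\label{tile}
\sum_{\lambda\in\Lambda_l}\ch_E(x+\lambda)=1\qquad\text{for a.e. }x\in\R^d\text{ and }l=1,\dots,n?
\end{equation}
We call such a set a \emph{common tile} of the lattices.
\end{question}

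\subsection{Motivation}
Question \ref{q} arose as a finite version of the Steinhaus problem, in which one set must tile by all rotations of $\Z^d$. Jackson and Mauldin \cite{JM} constructed such a set in the plane using the axiom of choice, while Kolountzakis and Wolff \cite{KW} proved that there is no measurable one for $d\ge3$. One would like to know whether measurability can already be an obstacle for finitely many lattices. We shall see that it never is.

A second motivation is Fourier analysis. A set of finite positive measure tiles by $\Lambda$ exactly when the exponentials with frequencies in the dual lattice $\Lambda^*$ form an orthogonal basis of its $L^2$ space. So Question \ref{q} asks which families of lattices are spectra of a single set. The case $n=2$ was used in \cite{HW} to construct Gabor bases.

A third motivation is the recent solution of another simultaneous tiling problem. Bownik and Speegle \cite{BS} characterized when a set can tile both by a lattice and by the powers of a matrix. Their construction is the starting point of ours.

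\subsection{Prior results}
Two general existence theorems are known.

\begin{theorem}\label{prior}
Lattices $\Lambda_1,\dots,\Lambda_n\subset\R^d$ of equal covolume have a common tile if
\begin{enumerate}[(i)]
\item the sum $\Lambda_1^*+\dots+\Lambda_n^*$ is direct \textup{(Kolountzakis \cite{K97})}, or
\item $n=2$ \textup{(Han and Wang \cite{HW})}.
\end{enumerate}
\end{theorem}

Grepstad and Kolountzakis \cite{GK} showed that in case (ii) the tile can be taken bounded; see also \cite{Spy}. The relaxed problem in which $\ch_E$ is replaced by a function is studied in \cite{KW,KP,Lai}. In the negative direction, it is well known that the three sublattices of index $2$ in $\Z^2$ have no common tile. Aivazidis, Loukaki and M\"uller \cite{ALM} decided when three \emph{cyclic} subgroups of a finite abelian group have a common transversal.

Hypothesis (i) says that $\R^d$ has dense image in $\prod_l\R^d/\Lambda_l$. In that case any set which packs by all the lattices, but does not tile, can be enlarged. A single relation among dual vectors destroys this argument. For instance, Theorem \ref{prior} does not apply to the three lattices $t\Z\times t^{-1}\Z$ with $t=1,\sqrt2,1+\sqrt2$.

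\subsection{Statement of result}
Two lattices are \emph{commensurable} if their intersection has full rank, or equivalently if their sum is discrete. This is an equivalence relation. A \emph{transversal} of a subgroup is a set meeting each of its cosets exactly once.

\begin{theorem}\label{mt}
Let $\Lambda_1,\dots,\Lambda_n\subset\R^d$ be full rank lattices of equal covolume. The following are equivalent.
\begin{enumerate}[(i)]
\item The lattices have a common tile.
\item The lattices have a common transversal in $\R^d$, measurable or not.
\item For each commensurability class $\mathcal C$ of $\{\Lambda_1,\dots,\Lambda_n\}$, the lattices in $\mathcal C$ have a common transversal in the lattice $\sum_{\Lambda\in\mathcal C}\Lambda$.
\end{enumerate}
\end{theorem}

Condition (iii) is decided by a finite search in the group $\sum_{\mathcal C}\Lambda/\bigcap_{\mathcal C}\Lambda$. It holds trivially when no two of the lattices are commensurable. For $n=3$ we make it explicit in Theorem \ref{three}. We do not do so for general $n$, where it includes the existence problem for finite projective planes (Example \ref{planes}).

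The plan of the proof is taken from \cite[Section 3]{BS}. There the tile is a limit of packings which do not increase. Each new piece is placed at a new scale and repairs only a small fraction of the defect. It may evict part of the existing set, and the evicted measures are summable. In \cite{BS} eviction is cheap because the dilation changes volume. Here every map preserves volume, so a different mechanism is needed. We show that if the defect is at most $\delta$ in a suitable averaged sense, then after a \emph{random} fraction $O(\delta)$ of the packing is evicted, the vacant region can be refilled almost completely. The refilling is a form of R\"odl's nibble \cite{Rodl}.

Section \ref{prelim} introduces the averages and random sets that we use. Sections \ref{suff} and \ref{nec} prove that condition (iii) is sufficient and necessary. Section \ref{appl} contains the applications. Section \ref{ex} gives examples, including one which shows that the theorem of \cite{GK} fails for three lattices even when a common tile exists.

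\section{Definitions and preliminary results}\label{prelim}

After rescaling, we assume that every $\Lambda_l$ has covolume $1$. Let $\mathcal C_1,\dots,\mathcal C_m$ be the commensurability classes, and define the lattices
\[
\Gamma_i=\bigcap_{\Lambda\in\mathcal C_i}\Lambda,\qquad \Sigma_i=\sum_{\Lambda\in\mathcal C_i}\Lambda .
\]
No two of $\Gamma_1,\dots,\Gamma_m$ are commensurable. Let $Q_i$ be a half-open fundamental parallelepiped of $\Gamma_i$, and put
\[
k_i=[\Sigma_i:\Gamma_i],\qquad \kappa_i=1/|Q_i|\le1,\qquad \tau_if(x)=\sum_{\gamma\in\Gamma_i}f(x+\gamma).
\]
The mean value of $\tau_if$ is $\kappa_i\int f$. In this section we assume $m\ge2$. In this section and the next, relations between functions hold at every point unless we say otherwise. The function
\[
\phi=\kappa_1\cdots\kappa_m\,\ch_{Q_1}*\dots*\ch_{Q_m}
\]
is nonnegative, continuous and compactly supported, with $\int\phi=1$ and $\tau_i\phi=\kappa_i$ for all $i$.

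A finite family of affine hyperplanes divides $\R^d$ into \emph{cells}: two points are in the same cell if, for each hyperplane, they both lie on it or both lie strictly on the same side of it. A family of $N$ hyperplanes has $O(N^d)$ cells. A \emph{step function} is a function whose restriction to any bounded set is constant on the cells of some finite family.

\begin{definition}
A \emph{$\Gamma_j$-average} is an operator $M$ which is a finite convex combination of translations by elements of $\Gamma_j$. For a bounded function $g$ we put
\[
\|g\|_j=\inf\{\sup|Mg|: M\text{ is a }\Gamma_j\text{-average}\},\qquad [g]_i=\max_{j\ne i}\|g\|_j .
\]
\end{definition}

Averages commute with each other and with every $\tau_i$, and $\tau_jM=\tau_j$ if $M$ is a $\Gamma_j$-average.

\begin{proposition}\label{semi}
The quantities $\|\cdot\|_j$ and $[\,\cdot\,]_i$ are translation invariant seminorms dominated by the supremum norm. If $M$ is a $\Gamma_j$-average, then $\|g-Mg\|_j=0$. If $g$ is measurable and $\Gamma_i$-periodic, then its mean value has modulus at most $[g]_i$.
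\end{proposition}

\begin{proof}
The triangle inequality follows by composing two averages. For $\gamma\in\Gamma_j$, the average of $g-g(\cdot-\gamma)$ over the translations $0,\gamma,\dots,(N-1)\gamma$ telescopes and is $O(1/N)$. This gives the second claim. The last claim holds because averaging preserves the mean value.
\end{proof}

\begin{definition}
A \emph{labeling} is a map $\omega:\R^d\to[0,1)^{\N}$. A \emph{local random set} is a set $X=X(\omega)\subset\R^d$, depending on only finitely many coordinates of the labels, with the following property. For each bounded $B\subset\R^d$ there are a finite set $S\subset\R^d$ and a finite family of hyperplanes such that, for $x\in B$, the value $\ch_X(x)$ is a Borel function of the cell of $x$ and the labels $\omega(x+s)$, $s\in S$.
\end{definition}

Probabilities and expectations are computed with independent, uniformly distributed labels. Only finitely many labels are involved at a time, and $x\mapsto\PP(x\in X)$ is a step function. We call $X$ \emph{$\Gamma_i$-periodic} if every $X(\omega)$ is, and \emph{bounded} if all $X(\omega)$ lie in one ball. Local random sets are closed under translations and Boolean operations. If $X$ is bounded, then $X+\Gamma_i$ is again a local random set. A \emph{fresh} coordinate of the labels is one that has not been used so far.

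The next two propositions are the only places where incommensurability is used.

\begin{proposition}\label{indep}
Let $X_i$ be a $\Gamma_i$-periodic local random set for $i=1,\dots,m$. There is a finite union $Z$ of slabs, each bounded by two parallel hyperplanes, such that for every $x\notin Z$ the events $\{x\in X_i\}$, $i=1,\dots,m$, are independent.
\end{proposition}

\begin{proof}
Write $x=\rho_i+\gamma_i$ with $\rho_i\in Q_i$ and $\gamma_i\in\Gamma_i$. There is a finite set $S$, independent of $x$, such that $\{x\in X_i\}=\{\rho_i\in X_i\}$ depends only on the labels on $\rho_i+S$. The events are independent if these $m$ sets are disjoint. Otherwise $\gamma_i-\gamma_j\in S-S$ for some $i\ne j$. This confines $\gamma_i$ to finitely many cosets of $\Gamma_i\cap\Gamma_j$, which lies in a hyperplane. Hence $x$ is within a bounded distance of that hyperplane.
\end{proof}

We shall use McDiarmid's inequality \cite{McD}: if a function of independent random variables changes by at most $c_l$ when the $l$th variable is altered, then it deviates from its mean by more than $\epsilon$ with probability at most $2\exp(-2\epsilon^2/\sum c_l^2)$.

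\begin{proposition}\label{derand}
Let $\epsilon>0$. Suppose we are given finitely many pairs $(X,i)$, where $X$ is a $\Gamma_i$-periodic local random set. Then there is a labeling $\omega$ such that
\[
[\ch_{X(\omega)}-\EE\ch_X]_i\le\epsilon
\]
for each of the given pairs, and $\ch_{Y(\omega)}$ is a step function for every local random set $Y$.
\end{proposition}

\begin{proof}
Divide $\R^d$ into a grid of half-open cubes of side $1/N$. Give the cubes independent uniform labels, and give each point the label of its cube. Every such labeling has the last property. So it suffices to fix $(X,i)$ and $j\ne i$, put $g=\ch_{X(\omega)}-\EE\ch_X$, and show that $\|g\|_j\le\epsilon$ with probability tending to $1$ as $N\to\infty$.

The closure of $\Gamma_i+\Gamma_j$ is a nondiscrete closed subgroup of $\R^d$, so it contains a line $\R v$ with $|v|=1$. Choose $z_1,\dots,z_N\in\Gamma_i+\Gamma_j$ with $|z_l-lv/N|<1/N$. Since $g$ is $\Gamma_i$-periodic, there is a $\Gamma_j$-average $M$ such that
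\[
Mg(x)=\frac1N\sum_{l=1}^Ng(x+z_l),
\]
and we need only bound this for $x\in Q_i$.

Take the set $S$ and the hyperplanes which describe $X$ on $Q_i+\bfb(0,2)$. For large $N$, distinct points of any translate of $S$ lie in distinct cubes. Hence each $g(x+z_l)$ has mean zero under the cube labeling. For fixed $x$, the variable $Mg(x)$ depends on the labels of at most $N\#S$ cubes, and each cube affects at most $(\sqrt d+3)\#S$ of the $N$ terms. By McDiarmid's inequality, $|Mg(x)|>\epsilon$ with probability at most $2e^{-cN}$, where $c>0$ does not depend on $x$ or $N$.

The random variable $Mg(x)$ depends on $x$ only through the cells of the points $x+z_l$ and the cubes of the points $x+z_l+s$, $s\in S$. For $x\in Q_i$ these are determined by the cell of $x$ in a family of $O(N^2)$ hyperplanes. Therefore $\sup|Mg|>\epsilon$ with probability $O(N^{2d}e^{-cN})$.
\end{proof}

\section{Proof of sufficiency for existence of common tiles}\label{suff}

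In this section we prove the main implication of Theorem \ref{mt}.

\begin{theorem}\label{sufficient}
Suppose that for each $i$ the lattices in $\mathcal C_i$ have a common transversal $T_i$ in $\Sigma_i$. Then $\Lambda_1,\dots,\Lambda_n$ have a common tile which is a Borel set.
\end{theorem}

If $m=1$, we can take $T_1+Q$, where $Q$ is a fundamental parallelepiped of $\Sigma_1$. So we assume $m\ge2$. The constants $C_0,C_1,C_2,C_3$ below depend only on the lattices. We begin with the corresponding problem for functions.

\begin{definition}
A function is \emph{regular} if it is the sum of a step function and a continuous function, both compactly supported. A tuple of functions $(p_1,\dots,p_m)$ is \emph{diffuse} if there is $K>0$ such that, for all large $L$, some regular function $w_L$ satisfies
\begin{equation}\label{diffuse}
0\le w_L\le KL^{-d}\ch_{\bfb(0,KL)},\qquad \tau_iw_L=p_i\quad\text{for }i=1,\dots,m.
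\end{equation}
\end{definition}

Nonnegative linear combinations of diffuse tuples are diffuse. The constant tuple $(\kappa_i)$ is diffuse, as shown by
\[
h_L=|B_L|^{-1}\phi*\ch_{B_L},\qquad B_L=\bfb(0,(m+2)L).
\]
Note that $h_L=|B_L|^{-1}$ on $\bfb(0,(m+1)L)$ when $L$ is large.

\begin{lemma}\label{spread}
There is $C_0\ge1$ with the following property. Let $\delta>0$, and let $u$ be a regular function such that $\tau_iu\ge-\delta$ and $[\tau_iu]_i\le\delta$ for all $i$. Then the tuple $(\tau_iu+C_0\delta\kappa_i)$ is diffuse.
\end{lemma}

\begin{proof}
Let $\psi(x)=\max(0,1-|x|)$, and define the $\Gamma_i$-average
\[
M_if=\frac1{W_i}\sum_{\gamma\in\Gamma_i}\psi(\gamma/L)f(\cdot-\gamma),\qquad W_i=\sum_{\gamma\in\Gamma_i}\psi(\gamma/L).
\]
For large $L$ we have $W_i\ge cL^d$, where $c>0$ depends only on the lattices. Let $f$ be a fixed bounded function with compact support. Then $M_if(x)$ has $O(1)$ nonzero terms, and in each of them $|\gamma-x|=O(1)$. As $\psi$ is Lipschitz,
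\begin{equation}\label{Mi}
M_if(x)=W_i^{-1}\psi(x/L)\,\tau_if(x)+O(L^{-d-1})
\end{equation}
uniformly in $x$. In particular, for large $L$,
\begin{equation}\label{one}
M_iu=O(L^{-d}),\qquad M_iu\ge-3c^{-1}\delta L^{-d}.
\end{equation}

For $j\ne i$, fix a $\Gamma_j$-average $M$ with $|M\tau_iu|\le2\delta$. The coefficients of $M_j-M_jM$ have total modulus $O(1/L)$, so $M_jM_iu=M_jM_iMu+O(L^{-d-1})$. Applying \eqref{Mi} to $f=Mu$ gives, for large $L$,
\begin{equation}\label{two}
|M_jM_iu|\le3c^{-1}\delta L^{-d}.
\end{equation}
This bound persists under further averaging.

Now let $v=u-(I-M_1)\cdots(I-M_m)u$. Since $\tau_i(I-M_i)=0$, we have $\tau_iv=\tau_iu$ for all $i$. When the product is expanded, the term $u$ cancels, the terms $M_iu$ occur with a plus sign, and all other terms obey \eqref{two}. With \eqref{one}, this gives $v=O(L^{-d})$ and $v\ge-3\cdot2^mc^{-1}\delta L^{-d}$. Moreover, $v$ is supported in $\bfb(0,(m+1)L)$ for large $L$. Thus $w_L=v+C_0\delta h_L$ satisfies \eqref{diffuse} if $C_0$ is large enough.
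\end{proof}

The next lemma replaces functions by random sets. The set is built in many rounds, each at a new scale and each filling a small fraction of the available space.

\begin{lemma}\label{fill}
Let $(p_i)$ be a diffuse tuple with $\beta=\min_i\inf p_i>0$. Let $X_i$ be $\Gamma_i$-periodic local random sets with $\EE\ch_{X_i}\ge p_i$. For every $0<\epsilon<1$ there is a bounded local random set $Y$ such that, for all $i$,
\[
\tau_i\ch_Y\le\ch_{X_i}\ \text{ for every labeling},\qquad \EE\,\tau_i\ch_Y\ge p_i-3\epsilon .
\]
\end{lemma}

\begin{proof}
Note that $p_i\le1$. Fix an integer $R\ge m\epsilon^{-1}(\epsilon\beta)^{-m}$. We construct bounded local random sets $Y_1,\dots,Y_R$ such that, for all $i$ and $r$,
\begin{enumerate}[(a)]
\item $\tau_i\ch_{Y_1}+\dots+\tau_i\ch_{Y_r}\le\ch_{X_i}$,
\item $(1-\epsilon)^3p_i/R\le\EE\,\tau_i\ch_{Y_r}\le(1-\epsilon)p_i/R$.
\end{enumerate}
By (a) these sets are disjoint, and their union $Y$ has the required properties.

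Suppose that $Y_1,\dots,Y_{r-1}$ have been constructed. Put
\[
X_i'=X_i\setminus\bigcup_{s<r}(Y_s+\Gamma_i),\qquad q_i=\EE\ch_{X_i'}.
\]
By (a) and (b), $q_i\ge\epsilon p_i\ge\epsilon\beta$. Let $Z$ be given by Proposition \ref{indep} for the sets $X_i'$, and let $w_L$ be as in \eqref{diffuse}. A translate of $\Gamma_i$ has $O(L^{d-1})$ points in $Z\cap\bfb(0,KL)$, so $\tau_i(w_L\ch_Z)=O(1/L)$. Fix a large $L$ and approximate $(1-\epsilon)w_L\ch_{\R^d\setminus Z}$ uniformly from below by nonnegative step functions. Since $p_i\ge\beta$, we obtain a compactly supported step function $w\ge0$ which vanishes on $Z$ and satisfies
\begin{equation}\label{w}
(1-\epsilon)^2p_i\le\tau_iw\le(1-\epsilon)p_i .
\end{equation}

Put $\pi=w/(Rq_1\cdots q_m)$. This is a step function, and $\sum_i\tau_i\pi\le\epsilon$ by the choice of $R$. Fix a fresh coordinate, and call $x$ a \emph{candidate} if this coordinate of $\omega(x)$ is less than $\pi(x)$. Let $Y_r$ be the set of points $x$ such that
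\begin{itemize}
\item $x$ is a candidate,
\item $x\in X_1'\cap\dots\cap X_m'$,
\item no other point of $\bigcup_i(x+\Gamma_i)$ is a candidate.
\end{itemize}
Then $Y_r$ is a bounded local random set, and (a) holds. The three conditions are independent. For $x\notin Z$ their probabilities are $\pi(x)$, $q_1(x)\cdots q_m(x)$, and at least $1-\epsilon$. For $x\in Z$ we have $\pi(x)=w(x)=0$. Hence
\[
(1-\epsilon)w/R\le\EE\ch_{Y_r}\le w/R ,
\]
and (b) follows from \eqref{w}.
\end{proof}

We now bring in the transversals $T_i$. An \emph{$i$-selector} is a $\Gamma_i$-periodic step function $a\ge0$ such that
\begin{equation}\label{sel}
\sum_{s\in\Sigma_i/\Gamma_i}a(x+s)=1 .
\end{equation}
It is \emph{pure} if it takes only the values $0$ and $1$. Thus a pure selector picks one coset of $\Gamma_i$ inside each coset of $\Sigma_i$. Define
\[
P_ia=\sum_{t\in T_i}a(\cdot-t).
\]
Since $\#T_i=k_i\kappa_i$, the operator $P_i$ maps the constant $1/k_i$ to $\kappa_i$. Let $a$ be a pure $i$-selector and $\Lambda\in\mathcal C_i$. As $-T_i$ is a transversal of $\Lambda$ in $\Sigma_i$, \eqref{sel} gives
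\begin{equation}\label{pack}
\sum_{\lambda\in\Lambda/\Gamma_i}P_ia(x+\lambda)=1 .
\end{equation}
In particular, $P_ia$ takes only the values $0$ and $1$.

\begin{definition}
A bounded set $E$ is a \emph{$\delta$-packing} if $\ch_E$ is a step function and, for each $i$, there is a pure $i$-selector $a_i$ such that
\[
\tau_i\ch_E\le P_ia_i,\qquad [a_i-1/k_i]_i\le\delta,\qquad[\tau_i\ch_E-\kappa_i]_i\le\delta .
\]
\end{definition}

By \eqref{pack}, a $\delta$-packing meets each coset of each $\Lambda_l$ at most once. By Proposition \ref{semi}, it has measure at least $1-\delta/\kappa_1$. The heart of the proof is the following exchange lemma.

\begin{lemma}\label{exchange}
There is $C_3>0$ such that for all $\delta,\delta'>0$ and every $\delta$-packing $E$, there exists a $\delta'$-packing $E'$ with $|E\setminus E'|\le C_3\delta$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_m$ be selectors for $E$, and fix $0<\epsilon<\min(1,\delta,\delta'/5)$.

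\emph{Step 1: a diffuse tuple.} For each $j$ choose a $\Gamma_j$-average $M_j$ such that $|M_j(a_i-1/k_i)|\le2\delta$ for all $i\ne j$. This is possible because averages can be composed. Put
\[
\Pi_i=\prod_{j\ne i}(I-M_j),\qquad b_i=1/k_i+\Pi_i(a_i-1/k_i).
\]
Then $b_i$ is a $\Gamma_i$-periodic step function satisfying \eqref{sel}, although it may take negative values. Expanding $\Pi_i$ and using Proposition \ref{semi}, we get
\begin{equation}\label{b}
|b_i-a_i|\le2^m\delta,\qquad[b_i-1/k_i]_i=0 .
\end{equation}
Consider the regular function
\[
u=\phi-\ch_E+\sum_{j=1}^m\Pi_j\bigl((P_ja_j-\kappa_j)\ch_{Q_j}\bigr).
\]
Since $\tau_i\Pi_j=0$ for $j\ne i$, we have
\[
\tau_iu=\kappa_i-\tau_i\ch_E+\Pi_i(P_ia_i-\kappa_i)=P_ib_i-\tau_i\ch_E .
\]
By \eqref{b}, $\tau_iu\ge-C_1\delta$ and $[\tau_iu]_i\le\delta$, where $C_1=2^m\max k_i$. So Lemma \ref{spread} applies to $u$ with $C_1\delta$ in place of $\delta$.

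Let $C_2=2C_0C_1$ and $\eta=\min(1,C_2\delta)$, and define
\[
c_i=(1-\eta)b_i+\eta/k_i,\qquad p_i=P_ic_i-(1-\eta)\tau_i\ch_E=(1-\eta)\tau_iu+\eta\kappa_i .
\]
Whether or not $\eta=1$, we can write $p_i=(1-\eta)(\tau_iu+C_0C_1\delta\kappa_i)+\eta'\kappa_i$ with $\eta'\ge\eta/2$. Hence $(p_i)$ is diffuse and $p_i\ge\eta\kappa_i/2$. Likewise, \eqref{b} and $C_2\ge2^mk_i$ give $c_i\ge(1-\eta)a_i$. Therefore
\[
c_i=(1-\eta)a_i+\eta a_i^*
\]
for some $i$-selector $a_i^*$. Finally, \eqref{b} yields
\begin{equation}\label{c}
[c_i-1/k_i]_i=0,\qquad[P_ic_i-\kappa_i]_i=0 .
\end{equation}

\emph{Step 2: eviction.} Let $\sigma_i(x)$ be the representative of $x+\Sigma_i$ in a fixed half-open fundamental parallelepiped of $\Sigma_i$. Since $E$ is bounded, there is a finite set $D\ni0$ containing $\sigma_i(x)-x$ for all $x\in E$ and all $i$. The group generated by $D$ is free abelian, and a large box $F$ in it satisfies $\#(F+D)\le(1+\epsilon)\#F$.

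Using one coordinate of the labels, mark each point of $\R^d$ with probability $1-(1-\eta)^{1/\#F}$. Say that the coset $x+\Sigma_i$ is \emph{kept} if no point of $\sigma_i(x)+F$ is marked. This has probability $1-\eta$. Let $E_0$ be the set of $x\in E$ for which all of $x+\Sigma_1,\dots,x+\Sigma_m$ are kept. A point $x\in E$ belongs to $E_0$ whenever $x+D+F$ has no marked point, so
\begin{equation}\label{surv}
1-\eta-\epsilon\le(1-\eta)^{1+\epsilon}\le\PP(x\in E_0)\le1-\eta\qquad\text{for }x\in E .
\end{equation}

On each kept coset of $\Sigma_i$ let $a_i'=a_i$. In any other coset $x+\Sigma_i$, choose one of the $k_i$ cosets of $\Gamma_i$, with probabilities given by the values of $a_i^*$, and let $a_i'$ be its indicator. This choice is made with a fresh coordinate of $\omega(\sigma_i(x))$. Then $E_0$ and $\{a_i'=1\}$ are local random sets, $a_i'$ satisfies \eqref{sel} for every labeling, and $\EE a_i'=c_i$.

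On a kept coset of $\Sigma_i$ we have $\tau_i\ch_{E_0}\le P_ia_i=P_ia_i'$. On any other coset, $\tau_i\ch_{E_0}=0$. So we can define $\Gamma_i$-periodic local random sets $X_i$ by
\[
\ch_{X_i}=P_ia_i'-\tau_i\ch_{E_0}.
\]
By \eqref{surv} and $\tau_i\ch_E\le1$, we have $p_i\le\EE\ch_{X_i}\le p_i+\epsilon$.

\emph{Step 3: refilling.} Let $Y$ be given by Lemma \ref{fill}. It is disjoint from $E_0$, because $Y\subset X_1$. The set $E'=E_0\cup Y$ satisfies $\tau_i\ch_{E'}\le P_ia_i'$ for every labeling, and
\begin{equation}\label{close}
0\le P_ic_i-\EE\,\tau_i\ch_{E'}=\EE\ch_{X_i}-\EE\,\tau_i\ch_Y\le4\epsilon .
\end{equation}
The functions $a_i'$, $\tau_i\ch_{E'}$ and $\tau_1\ch_{E\setminus E_0}$ are indicators of periodic local random sets. Apply Proposition \ref{derand} to them, and fix the resulting labeling. By \eqref{c} and \eqref{close},
\[
[a_i'-1/k_i]_i\le\epsilon,\qquad[\tau_i\ch_{E'}-\kappa_i]_i\le5\epsilon .
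\]
Thus $E'$ is a $\delta'$-packing. By \eqref{surv} and Proposition \ref{semi}, the mean value of $\tau_1\ch_{E\setminus E_0}$ is at most $\eta+2\epsilon$. Hence $|E\setminus E'|\le|E\setminus E_0|\le(C_2+2)\delta/\kappa_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficient}]
The empty set is a $1$-packing. Starting from it, Lemma \ref{exchange} produces $2^{-k}$-packings $E^{(k)}$ with $|E^{(k)}\setminus E^{(k+1)}|\le C_32^{-k}$. Let
\[
E=\bigcup_{k}\bigcap_{r\ge k}E^{(r)} .
\]
Any two points of $E$ lie in a common $E^{(r)}$, so the sums in \eqref{tile} are at most $1$. For every $k$,
\[
|E|\ge|E^{(k)}|-\sum_{r\ge k}|E^{(r)}\setminus E^{(r+1)}|\ge1-(\kappa_1^{-1}+2C_3)2^{-k},
\]
so $|E|\ge1$. The integral of the sum in \eqref{tile} over a fundamental parallelepiped of $\Lambda_l$ is $|E|$. Since that parallelepiped has measure $1$, the sum equals $1$ almost everywhere.
\end{proof}

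\section{Proof of necessity for existence of common tiles}\label{nec}

The remaining implications follow by restricting a tile to a coset.

\begin{proof}[Proof of Theorem \ref{mt}]
Theorem \ref{sufficient} shows that (iii) implies (i).

Assume (i), let $E$ be a common tile, and let $\Sigma=\Lambda_1+\dots+\Lambda_n$. Let $X$ be the set of $x$ such that the identities \eqref{tile} hold at every point of $x+\Sigma$. It is a union of cosets of $\Sigma$, and its complement is null because $\Sigma$ is countable. Fix $x_0\in X$. Then $T=(E-x_0)\cap\Sigma$ is a common transversal of the lattices in $\Sigma$. Let $R$ consist of one point from each coset of $\Sigma$ outside $X$. Then $(E\cap X)\cup(R+T)$ is a common transversal in $\R^d$, which proves (ii). This transversal differs from $E$ by a null set, so it is even Lebesgue measurable.

Finally, if $E$ is a common transversal in $\R^d$, then $E\cap\Sigma_i$ is a transversal in $\Sigma_i$ of every lattice in $\mathcal C_i$. Thus (ii) implies (iii).
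\end{proof}

\section{Applications of main results}\label{appl}

Our first application concerns families for which no finite computation is needed.

\begin{corollary}
Each of the following has a common tile:
\begin{enumerate}[(i)]
\item any finite family of pairwise incommensurable lattices of equal covolume in $\R^d$,
\item any finite family of rotations of $\Z^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), each class consists of one lattice and $\{0\}$ is the required transversal. For (ii) we use the theorem of Jackson and Mauldin \cite{JM} that some subset of $\R^2$ meets every isometric copy of $\Z^2$ in exactly one point. This set verifies condition (ii) of Theorem \ref{mt}.
\end{proof}

Our second application is an explicit answer for three lattices. Call subgroups $A_1,A_2,A_3$ of a finite abelian group $G$ an \emph{exceptional triple} if their Sylow $2$-subgroups are nontrivial and cyclic, and the Sylow $2$-subgroup of $G$ is the direct sum of any two of them.

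\begin{theorem}\label{three}
Let $\Lambda_1,\Lambda_2,\Lambda_3\subset\R^d$ be lattices of equal covolume, with sum $\Sigma$ and intersection $\Gamma$. They have no common tile if and only if they are commensurable and the groups $\Lambda_i/\Gamma$ form an exceptional triple in $\Sigma/\Gamma$.
\end{theorem}

This rests on the following lemma, which for cyclic subgroups is due to Aivazidis, Loukaki and M\"uller \cite{ALM}. We use Paige's theorem \cite{Paige}: unless a finite abelian group $H$ has exactly one element of order $2$, it has a permutation $\theta$ such that $h\mapsto h+\theta(h)$ is also a permutation.

\begin{lemma}\label{finite}
Let $A_1,A_2,A_3$ be subgroups of equal order in a finite abelian group $G$, with sum $G$ and trivial intersection. They have a common transversal if and only if they are not an exceptional triple.
\end{lemma}

\begin{proof}
Suppose the triple is exceptional. Then the third Sylow $2$-subgroup is the graph of an isomorphism between the other two. Hence there are surjective homomorphisms $\chi_i:G\to H$ onto a nontrivial cyclic $2$-group such that $\chi_i(A_i)=0$, $\chi_1+\chi_2+\chi_3=0$, and $[G:A_i]/\#H$ is odd. On a transversal of $A_i$, the map $\chi_i$ takes each value the same odd number of times, so its values add up to the element $\iota$ of order $2$. A common transversal would give $3\iota=0$, which is false.

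For the converse, a product of common transversals in the Sylow subgroups is a common transversal in $G$. So we may assume that $G$ is a $p$-group. Below, $\{i,j,k\}=\{1,2,3\}$.

Let $R_i\subset A_i$ be a transversal of $A_j+A_k$ in $G$, and put
\[
r_i=\#R_i,\qquad D=(A_1+A_2)\cap(A_1+A_3)\cap(A_2+A_3),\qquad D_i=A_i\cap D .
\]
Each element of $G$ is uniquely of the form $x_1+x_2+x_3+y$ with $x_i\in R_i$ and $y\in D$. Two elements are congruent modulo $A_i$ exactly when they have the same $x_j$, the same $x_k$, and the same image of $y$ in $V_i=D/D_i$.

If $y=\alpha_i+\alpha_j\in D$ with $\alpha_i\in A_i$ and $\alpha_j\in A_j$, then $\alpha_i=y-\alpha_j\in A_j+A_k$, so $\alpha_i\in D_i$. Likewise $\alpha_j\in D_j$. Thus $D=D_i+D_j$. It follows that $D$ embeds in $V_1\times V_2\times V_3$ and projects onto each $V_i\times V_j$. Let $H=(V_1\times V_2\times V_3)/D$. The natural maps $\chi_i:V_i\to H$ are then surjective, and
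\[
D=\{(v_1,v_2,v_3):\chi_1(v_1)+\chi_2(v_2)+\chi_3(v_3)=0\}.
\]
The kernel of $\chi_i$ has order $s_i=\#(D_j\cap D_k)=\#(A_j\cap A_k)$. Since $[G:A_i]=r_jr_ks_i\#H$ does not depend on $i$, neither does $t=s_i/r_i$. Note that $t$ is an integer power of $p$.

A \emph{design of type $(r;s)$ over $H$} is a multiset of tuples $(x_1,x_2,x_3;h_1,h_2,h_3)$, where $x_i$ ranges over a set of size $r_i$ and $h_1+h_2+h_3=0$ in $H$, in which every possible value of $(x_j,x_k,h_i)$ occurs exactly $s_i$ times, for each $i$. Given such a design, we replace $h_i$ in these $s_i$ occurrences by the $s_i$ elements of $\chi_i^{-1}(h_i)$ and obtain a common transversal. So it suffices to construct a design.

The product of a design of type $(r;s)$ over $H$ and one of type $(r';s')$ over the trivial group is a design of type $(rr';ss')$ over $H$, with types multiplied coordinatewise. Write $\mathbf q=(q,q,q)$. Over the trivial group, the set of all triples $x$ has type $(r;r)$, a repeated tuple has type $(\mathbf 1;\mathbf q)$, and a Latin square has type $(\mathbf q;\mathbf 1)$. Hence every type $(r;tr)$ with $t$ or $1/t$ an integer occurs over the trivial group.

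If $H$ is not cyclic of even order, Paige's theorem gives a design of type $(\mathbf 1;\mathbf 1)$ over $H$, and we are done. Let $p=2$ and $H=\Z/2q\Z$. In the following designs $h_3=-h_1-h_2$.
\begin{enumerate}[(a)]
\item Taking $h_1=l$ and $h_2=l+x_3$, for $l\in H$ and $x_3\in\{0,1\}$, gives the type with $r=s=(1,1,2)$.
\item Forgetting $x_3$ in (a) gives type $(\mathbf 1;\mathbf 2)$.
\item Taking $h_1=l+qx_1+x_3$ and $h_2=l+qx_2$, for $0\le l<q$ and $x\in\{0,1\}^3$, gives type $(\mathbf 2;\mathbf 1)$.
\end{enumerate}
After multiplication by a design over the trivial group, (b) settles the case $t\ge2$, and (c) settles the case $t\le1/2$. Up to permuting indices, (a) settles the case in which $t=1$ and some $r_i>1$. There remains the case $r=s=\mathbf 1$. Then $G=A_i\oplus A_j$ for all $i\ne j$ and $A_j\cong G/A_i\cong H$, so the triple is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
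Apply Lemma \ref{finite} to each commensurability class, repeating a lattice if the class has fewer than three members. A triple with a repetition is never exceptional. The result now follows from Theorem \ref{mt}.
\end{proof}

\section{Examples}\label{ex}

The tile constructed in Section \ref{suff} uses larger and larger scales. Our first example shows that this cannot be avoided, in contrast to the case of two lattices \cite{GK}. The parity argument at the end is in the spirit of Laczkovich \cite{Lac}.

\begin{example}
Let $\alpha$ be irrational, and let
\[
\Lambda_1=2\Z\times\Z,\qquad\Lambda_2=\Z\times2\Z,\qquad\Lambda_3=\Z(2,0)+\Z(1+\alpha,1).
\]
These lattices have a common tile, but every common tile $E$ satisfies $\int_E|x_2|\,dx=\infty$.
\end{example}

\begin{proof}
The lattices have covolume $2$, and $\Lambda_3$ is not commensurable with $\Lambda_1$. So a common tile exists by Theorem \ref{three}.

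Suppose that $E$ is a common tile with $\int_E|x_2|\,dx<\infty$. Put
\[
\mathcal T(x)=\{(z,u,y)\in\Z^3:x+(z+u\alpha,y)\in E\}.
\]
In these coordinates, the cosets of $\Lambda_1$, $\Lambda_2$, $\Lambda_3$ are the level sets of
\[
(u,\ z\bmod2),\qquad(u,\ y\bmod2),\qquad(u-y,\ (z+y)\bmod2),
\]
respectively. For a.e.\ $x$, the set $\mathcal T(x)$ meets each level set once. Hence it has two points with $u=1$, and the sum of $z+y$ over them is even. It also has two points with $u-y=1$, and the sum of $z+y$ over them is odd. Define
\[
\Theta(x)=\sum_{(z,u,y)\in\mathcal T(x)}(z+y)\bigl(\ch_{\{u\le0\}}-\ch_{\{u-y\le0\}}\bigr)\pmod 2 .
\]
For each $y$, the last factor is nonzero for $|y|$ values of $u$. So the integral of the number of nonzero terms over $[a,a+1)\times[b,b+1)$ is at most
\[
\sum_{y\in\Z}|y|\,\bigl|E\cap(\R\times[b+y,b+y+1))\bigr|<\infty .
\]
Thus $\Theta$ is defined almost everywhere and is measurable. Clearly $\Theta(x+(2,0))=\Theta(x)$. Replacing $x$ by $x+(\alpha,0)$ raises both thresholds from $0$ to $1$, so the parities found above give
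\[
\Theta(x+(\alpha,0))=\Theta(x)+1 .
\]
Consequently, for a.e.\ $x_2$ the function $\Theta(\cdot,x_2)$ has periods $2$ and $2\alpha$, and is therefore constant almost everywhere. This contradicts the last identity.
\end{proof}

Our second example shows that condition (iii) of Theorem \ref{mt} is unlikely to have a simple closed form for large $n$.

\begin{example}\label{planes}
Let $q\ge2$. For $1\le i<j\le q+1$, let
\[
\Lambda_{ij}=\{x\in\Z^{q+1}:x_i\equiv x_j\equiv0\pmod q\}.
\]
These lattices have a common tile in $\R^{q+1}$ if and only if there is a projective plane of order $q$.
\end{example}

\begin{proof}
The lattices are commensurable, have covolume $q^2$, and have sum $\Z^{q+1}$. Reduced modulo $q$, a common transversal is a set of $q^2$ words of length $q+1$ in which any two positions show each pair of symbols exactly once. This is the same as $q-1$ mutually orthogonal Latin squares of order $q$, whose existence is classically equivalent to that of a projective plane of order $q$. Now apply Theorem \ref{mt}.
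\end{proof}

\end{document}
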